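\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\n}{{\bf n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A sharp Carleman condition for the convergence of\\ type I Hermite-Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known Stieltjes type theorem for type I Hermite-Pad\'e approximants of a Nikishin system of $m$ measures imposes Carleman's condition $\sum c_\nu^{-1/(2\nu)}=\infty$ on the last generating measure. We prove that, under a mild assumption on the supports, it suffices that any one of the generating measures satisfy $\sum c_\nu^{-1/((m+1)\nu)}=\infty$. In particular, the approximants may converge although every generating measure has an indeterminate moment problem. A divergence theorem of Krein type shows that the number $m+1$ is best possible. For regular weights the two results give a necessary and sufficient condition for convergence.
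\end{abstract}

\section{Introduction}

For a closed interval $\Delta\neq\R$, let $\mathcal M(\Delta)$ be the set of Borel measures $s$ of constant sign which have finite moments of all orders and whose support is an infinite set with convex hull $\Delta$. We write
\[
\widehat s(z)=\int\frac{ds(x)}{z-x},\qquad c_\nu(s)=\int|x|^\nu\,d|s|(x).
\]
The diagonal Pad\'e approximants of $\widehat s$ converge to $\widehat s$ in $\C\setminus\Delta$ when $\Delta$ is bounded (A.A. Markov \cite{Mar}) and, more generally, when the moment problem is determinate (T.J. Stieltjes \cite{Sti}). For $p>0$, consider the condition
\begin{equation}\tag{$C_p$}
\sum_{\nu\ge1}c_\nu(s)^{-1/(p\nu)}=\infty .
\end{equation}
It is invariant under affine changes of variable, it holds when $\Delta$ is bounded, and it becomes weaker as $p$ grows. Condition $(C_2)$ is T. Carleman's test \cite{Car} for determinacy on a half line. The weight $e^{-x^\lambda}$ on $\R_+$ satisfies $(C_p)$ exactly when $\lambda\ge1/p$, and it is indeterminate for $\lambda<1/2$. So for one function $p=2$ cannot be improved. We show that for type I Hermite-Pad\'e approximation of a Nikishin system of $m$ functions the critical value is $p=m+1$.

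These systems were introduced by E.M. Nikishin \cite{Nik}. We use the definition of \cite{FL,LM}, which allows unbounded and touching supports. Throughout, $m\ge2$. Put $d\langle\sigma,\sigma'\rangle=\widehat{\sigma'}\,d\sigma$, and form longer products from right to left.

\begin{definition}
Let $\sigma_j\in\mathcal M(\Delta_j)$, $j=1,\ldots,m$. Suppose that $\Delta_j\cap\Delta_{j+1}$ is empty or consists of one point at which neither $\sigma_j$ nor $\sigma_{j+1}$ has mass, and that
\[
s_{j,k}:=\langle\sigma_j,\sigma_{j+1},\ldots,\sigma_k\rangle\in\mathcal M(\Delta_j),\qquad 1\le j\le k\le m .
\]
Then $(s_{1,1},\ldots,s_{1,m})=\mathcal N(\sigma_1,\ldots,\sigma_m)$ is called a Nikishin system.
\end{definition}

The reversed products $s_{k,j}:=\langle\sigma_k,\sigma_{k-1},\ldots,\sigma_j\rangle$ are then also well defined \cite[Lemma 2.9]{FL}. For $\n=(n_1,\ldots,n_m)\in\mathbb Z_+^m\setminus\{{\bf 0}\}$ set $|\n|=n_1+\cdots+n_m$ and $\overline n=\max_j n_j$.

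\begin{definition}\label{typeI}
Let $w_\n$ be a real polynomial without zeros on $\Delta_1$, $\deg w_\n\le|\n|+\overline n-2$. A type I multi-point Hermite-Pad\'e approximant is a non-zero vector of real polynomials $(a_{\n,0},\ldots,a_{\n,m})$ which, with the notation
\[
\A_{\n,j}:=a_{\n,j}+\sum_{k=j+1}^m a_{\n,k}\,\widehat s_{j+1,k},\qquad j=0,\ldots,m,
\]
satisfies:
\begin{itemize}
\item[i)] $\deg a_{\n,0}\le\overline n-2$ and $\deg a_{\n,j}\le n_j-1$ for $j=1,\ldots,m$;
\item[ii)] $\A_{\n,0}/w_\n$ is holomorphic in $\C\setminus\Delta_1$ and is $\mathcal O(z^{-|\n|})$ as $z\to\infty$.
\end{itemize}
\end{definition}

Orders at infinity are taken along the imaginary axis. The classical case is $w_\n\equiv1$. The approximant is unique up to a constant factor, and $\deg a_{\n,j}=n_j-1$ for $j\ge1$ \cite[Theorem 1.3]{LM}.

Let $\Lambda$ be an infinite sequence of distinct multi-indices such that, for some integer $C_0$,
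\begin{equation}\label{spread}
\max_j n_j-\min_j n_j\le C_0,\qquad \n\in\Lambda .
\end{equation}
The main theorem of G. L\'opez Lagomasino and S. Medina Peralta \cite[Theorem 1.4]{LM} states that, for $j=0,\ldots,m-1$,
\begin{align}
\lim_{\n\in\Lambda}\frac{a_{\n,j}}{a_{\n,m}}&=(-1)^{m-j}\widehat s_{m,j+1}&&\text{locally uniformly in }\C\setminus\Delta_m,\label{lim1}\\
\lim_{\n\in\Lambda}\frac{\A_{\n,j}}{a_{\n,m}}&=0&&\text{locally uniformly in }\C\setminus(\Delta_{j+1}\cup\Delta_m),\label{lim2}
\end{align}
provided that $\sigma_m$ satisfies $(C_2)$ or $\Delta_{m-1}$ is bounded away from $\Delta_m$. As in \cite{LMS,GLM}, we take the second alternative to mean that $\Delta_{m-1}$ is bounded and does not meet $\Delta_m$.

The same two alternatives are assumed in the later extensions to rational perturbations \cite{LM2} and to multi-level approximants \cite{LMS,GLM}. The value $p=2$ also appears in the type II theorems of \cite{BL} and \cite[Corollary 1.1]{FL}. For the convergence of vector Stieltjes continued fractions, which is a type II question, see \cite{AKV,Cas}. Recent results on the zeros of type I polynomials are in \cite{KV,Koz}. We know of no earlier result which gives \eqref{lim1} for $w_\n\equiv1$ when all the generating measures are indeterminate.

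Our main result requires two more notions. Let $\varphi$ map the complement in $\overline\C$ of the closure of $\Delta$ conformally onto the unit disk. We call a set $E\subset\R$ \emph{determining for} $\Delta$ if it violates Blaschke's condition, that is, if
\[
\sum_{x\in E\setminus\Delta}(1-|\varphi(x)|)=\infty .
\]
This holds whenever $E$ has a finite accumulation point outside $\Delta$. It also holds for many discrete sets, such as $E=\mathbb N$ with $\Delta=(-\infty,0]$. Secondly, $\Delta_0$ will denote the closure in $\C$ of the set of all zeros of the polynomials $w_\n$, $\n\in\Lambda$. It need not be an interval, and it is empty in the classical case.

\begin{theorem}\label{main}
Let $\mathcal N(\sigma_1,\ldots,\sigma_m)$ be a Nikishin system, let $\Lambda$ satisfy \eqref{spread}, and let $(w_\n)_{\n\in\Lambda}$ be as in Definition \ref{typeI}. Assume that for some $r\in\{1,\ldots,m\}$:
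\begin{itemize}
\item[\rm a)] $\Delta_{r-1}\cap\Delta_r\cap\cdots\cap\Delta_m=\emptyset$;
\item[\rm b)] $\supp\sigma_j$ is determining for $\Delta_{j+1}$ whenever $r\le j\le m-1$;
\item[\rm c)] at least one of the measures $\sigma_r,\ldots,\sigma_m$ satisfies $(C_{m-r+2})$.
\end{itemize}
Then \eqref{lim1} and \eqref{lim2} hold, and the zeros of $a_{\n,0},\ldots,a_{\n,m}$, $\n\in\Lambda$, accumulate only on $\Delta_m\cup\{\infty\}$.
\end{theorem}

When $\Delta_{m-1}\cap\Delta_m=\emptyset$, this contains the theorem of \cite{LM}: take $r=m$ if $\sigma_m$ satisfies $(C_2)$, and $r=m-1$ if $\Delta_{m-1}$ is bounded. When these intervals touch, a) and b) have no counterpart in \cite{LM}, but some such restriction has to be added there too. Indeed, Remark \ref{example} gives a compactly supported system for which \eqref{lim1} fails. The gain is largest for $r=1$, and we single out the following special case.

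\begin{corollary}\label{classical}
Let $w_\n\equiv1$ and let $\Lambda$ satisfy \eqref{spread}. Suppose that $\sigma_1,\ldots,\sigma_{m-1}$ have uncountable supports (intervals, for instance). If
\[
\sum_{\nu\ge1}c_\nu(\sigma_k)^{-\frac1{(m+1)\nu}}=\infty\qquad\text{for at least one }k\in\{1,\ldots,m\},
\]
then the conclusions of Theorem \ref{main} hold.
\end{corollary}

In the opposite direction we have an analogue of M.G. Krein's test for indeterminacy. Here $\sigma_j'$ is the density of the absolutely continuous part of $|\sigma_j|$.

\begin{theorem}\label{krein}
Let $\Delta_j=(-1)^{j-1}[b_j,\infty)$ with $b_j>0$, let $w_\n\equiv1$, and let $\Lambda$ satisfy \eqref{spread}. If
\begin{equation}\label{kreincond}
\int_{\Delta_j}\frac{\log\sigma_j'(x)}{|x|^{1+1/(m+1)}}\,dx>-\infty,\qquad j=1,\ldots,m,
\end{equation}
then no subsequence of $(a_{\n,m-1}/a_{\n,m})_{\n\in\Lambda}$ converges to $-\widehat\sigma_m$ on a non-empty open subset of $\C\setminus\Delta_m$.
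\end{theorem}

\begin{corollary}\label{iff}
Let $\Delta_j$, $w_\n$ and $\Lambda$ be as in Theorem \ref{krein}. Let $d\sigma_j=e^{-v_j(|x|)}dx$ on $\Delta_j$, where $v_j$ is a continuous convex function of $\log t$ and $v_j(t)/\log t\to\infty$. Then \eqref{lim1} holds if and only if
\[
\int^\infty\frac{v_1(t)+\cdots+v_m(t)}{t^{1+1/(m+1)}}\,dt=\infty .
\]
\end{corollary}

For the weights $e^{-|x|^{\lambda_j}}$ the criterion reads $\max_j\lambda_j\ge1/(m+1)$, whereas \cite{LM} requires $\lambda_m\ge1/2$. If $1/(m+1)\le\max_j\lambda_j<1/2$, the approximants converge although every $\sigma_j$ is indeterminate. Taking all $\lambda_j=1/p$, we see that Corollary \ref{classical} fails with any $p>m+1$ in place of $m+1$, even if $(C_p)$ is required of all the measures.

The proof in \cite{LM} reduces the problem to scalar multi-point Pad\'e approximation on $\Delta_m$, where $p=2$ is the natural limit. We treat the $m$ ratios $\A_{\n,j-1}/\A_{\n,j}$ together. Their logarithmic integrals are added with weights chosen so that the leading contributions of the zeros cancel.

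Section \ref{aux} collects the tools and shows that the rational parts of these ratios form normal families. Section \ref{proofs} contains the proofs of Theorems \ref{main} and \ref{krein} and of Corollary \ref{iff}, followed by remarks on the hypotheses.

\section{Auxiliary results}\label{aux}

A change of sign of $\sigma_j$ only changes the signs of $a_{\n,j},\ldots,a_{\n,m}$ and of the corresponding limits, so we take all $\sigma_j$ positive. The letters $C$ and $\kappa$ denote positive constants ($\kappa$ an integer) which do not depend on $\n$ or $z$ and may change from line to line. We write $Z(P)$ for the zeros of a polynomial $P$, listed with multiplicity.

We need four known facts. None of them involves a condition on the growth of the moments.

\begin{lemma}\label{known}
Let $\mathcal N(\sigma_1,\ldots,\sigma_m)$ be a Nikishin system. For real polynomials $P_0,\ldots,P_m$, not all zero, put $\mathcal L_0=P_0+\sum_{k\ge1}P_k\widehat s_{1,k}$ and $\mathcal L_1=P_1+\sum_{k\ge2}P_k\widehat s_{2,k}$.
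\begin{itemize}
\item[\rm(i)] {\rm\cite[Theorem 1.1]{FL}} If $\deg P_k<\nu_k$ for all $k$, then $\mathcal L_0$ has at most $\nu_0+\cdots+\nu_m-1$ zeros in $\C\setminus\Delta_1$.
\item[\rm(ii)] {\rm\cite[Lemma 2.1]{LM}} Let $w$ be a real polynomial without zeros on $\Delta_1$. Suppose that $\mathcal L_0/w$ is holomorphic in $\C\setminus\Delta_1$ and is $\mathcal O(z^{-L-1})$ at infinity, $L\ge1$. Then
\[
\frac{\mathcal L_0(z)}{w(z)}=\int\frac{\mathcal L_1(x)}{z-x}\frac{d\sigma_1(x)}{w(x)},\qquad
\int x^\nu\mathcal L_1(x)\frac{d\sigma_1(x)}{w(x)}=0,\quad 0\le\nu<L,
\]
and $\mathcal L_1$ changes sign at least $L$ times in the interior of $\Delta_1$.
\item[\rm(iii)] {\rm(\cite[Lemma 2.9]{FL}; \cite[end of the proof of Theorem 1.4]{LM})} Let $e_{\n,j}=a_{\n,j}/a_{\n,m}-(-1)^{m-j}\widehat s_{m,j+1}$. Then, in $\C\setminus(\Delta_{j+1}\cup\Delta_m)$,
\begin{equation}\label{triang}
\frac{\A_{\n,j}}{a_{\n,m}}=e_{\n,j}+\sum_{k=j+1}^{m-1}e_{\n,k}\,\widehat s_{j+1,k},\qquad j=0,\ldots,m-1 .
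\end{equation}
\item[\rm(iv)] {\rm(\cite[beginning of the proof of Theorem 1.4]{LM}, based on \cite[Theorem 3.2]{FL})} If $\min_jn_j\ge2$, at least one of the polynomials $a_{\n,0},\ldots,a_{\n,m}$ has no zeros outside $\Delta_m$.
\end{itemize}
\end{lemma}

Two compact families will serve for normalization. The first is the set $\mathcal P_D$ of real polynomials of degree at most $D$ whose coefficients have absolute values adding up to $1$. For $u\in\mathcal P_D$,
\begin{equation}\label{ubound}
\prod_{y\in Z(u)}\frac{\min\{1,|z-y|\}}{2+|z|}\le\prod_{y\in Z(u)}\frac{|z-y|}{1+|y|}\le|u(z)|\le(1+|z|)^D .
\end{equation}
The second is the set $\mathcal S(\Delta)$ of functions
\[
N(z)=\int\frac{1+|x|}{z-x}\,d\rho(x),
\]
where $\rho$ is a probability measure on the closure of $\Delta$ in $[-\infty,\infty]$ and the kernel equals $\mp1$ at $x=\pm\infty$. By weak compactness of these measures, $\mathcal S(\Delta)$ is compact under locally uniform convergence in $\C\setminus\Delta$. With $\delta(z)=\min\{1,\operatorname{dist}(z,\Delta)\}$ we have
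\begin{equation}\label{Nbound}
\frac{\delta(z)}{C(1+|z|)^2}\le|N(z)|\le\frac{2(1+|z|)}{\delta(z)},\qquad N\in\mathcal S(\Delta),\quad z\notin\Delta .
\end{equation}
In fact, the modulus of the kernel lies between $1/(1+|z|)$ and $2(1+|z|)/\delta(z)$. Its values lie in a sector whose opening $\theta$ is the angle under which $\Delta$ is seen from $z$, so $|N(z)|\ge\cos(\theta/2)/(1+|z|)$. If $\operatorname{Re}z\notin\Delta$, then $\theta\le\pi/2$. Otherwise $\delta(z)\le|\im z|$ and $\cos(\theta/2)\ge|\im z|/(2|z-\xi|)$, where $\xi$ is a finite end point of $\Delta$.

The next lemma is an elementary variant of the factorization of generalized Nevanlinna functions \cite{DLLS}.

\begin{lemma}\label{factor}
Let $\mu\ne0$ be a finite measure of constant sign on $\Delta$ and let $q$ be a real polynomial with $\deg q<D$. Then $q+\widehat\mu=\gamma uN$ for some $\gamma>0$, $u\in\mathcal P_D$ and $N\in\mathcal S(\Delta)$, and
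\[
\int(1+|x|)^{-D-1}d|\mu|(x)\le\gamma .
\]
\end{lemma}

\begin{proof}
Suppose first that $\mu$ consists of atoms at $t_1<\cdots<t_M$. Then $q+\widehat\mu$ has a zero $y_i$ in each interval $(t_i,t_{i+1})$. The function $\prod_{i<M}(z-y_i)/\prod_{i\le M}(z-t_i)$ has positive residues, so it is a positive multiple of some $N\in\mathcal S(\Delta)$. The quotient $(q+\widehat\mu)/N$ is a real polynomial of degree at most $D$, which we write as $\gamma u$. Comparing residues gives $d\mu=\gamma u(x)(1+|x|)\,d\rho$, and the inequality follows from \eqref{ubound}.

In general, approximate $\mu$ weakly by such measures and pass to a subsequence along which $u$ and $N$ converge. The limit of $uN$ is not identically zero, so the constants $\gamma$ converge too. The factorization and the inequality pass to the limit, and $\gamma>0$ because $\mu\neq0$.
\end{proof}

\begin{lemma}\label{function}
{\rm(i)} Let $f_n$ be holomorphic in an open set $\Omega$ and let $f_n\to0$ in $\Omega\setminus\R$. If $|f_n(z)|\le C|\im z|^{-\kappa}$ on each compact subset of $\Omega$, then $f_n\to0$ locally uniformly in $\Omega$.

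{\rm(ii)} Let $f$ be holomorphic in $\C\setminus\Delta$ with $|f(z)|\le C\big((1+|z|)/\delta(z)\big)^\kappa$, and let $E$ be determining for $\Delta$. If $f$ vanishes at all but finitely many points of $E\setminus\Delta$, then $f\equiv0$.
\end{lemma}

\begin{proof}
(i) On a circle $|z-\xi|=\eta$ with $\xi\in\R$ we have $|(z-\xi)^2-\eta^2|=2\eta|\im z|$. The maximum principle, applied to $((z-\xi)^2-\eta^2)^\kappa f_n$, shows that $(f_n)$ is locally bounded. Vitali's theorem gives the result.

(ii) After an affine change of variable, we may take $\varphi^{-1}(\zeta)$ to be $(\zeta+1/\zeta)/2$ or $(1+\zeta)^2/(1-\zeta)^2$. In both cases $\Phi(\zeta)=\zeta^\kappa f(\varphi^{-1}(\zeta))$ is holomorphic in the unit disk and $|\Phi(\zeta)|\le C(1-|\zeta|^2)^{-\kappa'}$ for some integer $\kappa'$. In the disk $|\zeta-\frac12|<\frac12$ we have $|1-\zeta|^2<1-|\zeta|^2$, so $(1-\zeta)^{2\kappa'}\Phi$ is bounded there. If $\Phi\not\equiv0$, Blaschke's theorem gives $\sum(1-|\zeta|)<\infty$ over its zeros in $[\frac12,1)$. The same holds in $(-1,-\frac12]$, and there are finitely many zeros in $[-\frac12,\frac12]$. This contradicts the assumption on $E$.
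\end{proof}

We will use $(C_p)$ in its classical integral form (cf. \cite[Chapter IV]{Koo}).

\begin{lemma}\label{ostrowski}
Let $c_\nu=c_\nu(s)$ and $T_s(t)=\sup_{\nu\ge0}c_0t^\nu/c_\nu$. Then $s$ satisfies $(C_p)$ if and only if $\int_1^\infty t^{-1-1/p}\log T_s(t)\,dt=\infty$.
\end{lemma}

\begin{proof}
By H\"older's inequality the numbers $t_\nu=(c_\nu/c_0)^{1/\nu}$ increase. Hence
\[
\#\{\nu\ge1:et_\nu\le t\}\le\log T_s(t)\le\sum_{\nu\ge1}\log^+(t/t_\nu).
\]
The integrals of both bounds against $t^{-1-1/p}dt$ over $(0,\infty)$ are constant multiples of $\sum t_\nu^{-1/p}$. Since $T_s$ is non-decreasing and equals $1$ near $0$, the lower limit of integration may be replaced by $1$.
\end{proof}

We now turn to the approximants. From here on $\Lambda$ satisfies \eqref{spread}, $|\n|$ is large, and the subscript $\n$ is omitted. For $1\le j\le m$, let $Q_j$ be the monic polynomial with simple zeros at the points where $\A_j$ changes sign in the interior of $\Delta_j$. Such polynomials and their orthogonality with respect to varying measures are a standard tool for Nikishin systems \cite{BL,GRS,LM}. Put
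\[
Q_0=w_\n,\quad Q_{m+1}=1,\quad W_j=Q_{j-1}Q_{j+1},\quad L_j=|\n|-1-(j-1)\overline n,\quad D=mC_0+1 .
\]
For $1\le j\le m$, the polynomial $W_j$ has no zeros on $\Delta_j$, and $L_j\to\infty$. We write $\delta_j$ for the function $\delta$ associated with $\Delta_j$, and set $\Delta_{m+1}=\emptyset$.

\begin{lemma}\label{repr}
For $j=1,\ldots,m$,
\begin{equation}\label{degrees}
L_j\le\deg Q_j\le L_j+D,\qquad\deg W_j\le2L_j+2D .
\end{equation}
There exist $\gamma_j>0$, $u_j\in\mathcal P_D$ and $N_j\in\mathcal S(\Delta_j)$, with the convention $N_{m+1}\equiv1$, such that
\begin{equation}\label{forms}
\A_{j-1}=\gamma_j\frac{Q_{j-1}}{Q_j}\,G_j,\qquad G_j:=u_jN_j,\qquad j=1,\ldots,m+1 .
\end{equation}
For $j=1,\ldots,m$ define
\[
h_j=\frac{\gamma_j}{\gamma_{j+1}}\frac{W_j}{Q_j^2},\qquad F_j=u_j^2h_j,\qquad d\mu_j=\frac{\gamma_{j+1}}{\gamma_j}\frac{G_{j+1}}{W_j}\,d\sigma_j .
\]
Then $\mu_j$ has constant sign and finite moments, and for polynomials $P$
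\begin{gather}
\int PQ_j\,d\mu_j=0\quad(\deg P<L_j),\qquad
\frac{P(z)G_j(z)}{Q_j(z)}=\int\frac{P(x)Q_j(x)}{z-x}\,d\mu_j(x)\quad(\deg P\le L_j),\label{orth}\\
\int\frac{Q_j^2\,d|\mu_j|}{(1+|x|)^{D+1}}=\int\frac{|G_{j+1}|}{|h_j|}\frac{d\sigma_j}{(1+|x|)^{D+1}}\le1 .\label{norm}
\end{gather}
\end{lemma}

\begin{proof}
Since $a_m\not\equiv0$, Lemma \ref{known}(i) gives $\deg Q_j\le n_j+\cdots+n_m-1\le L_j+D$. The bound $\deg Q_j\le L_j+D$ is also true for $j=0$ and $j=m+1$. As $L_{j-1}+L_{j+1}=2L_j$, the bound for $W_j$ follows.

The function $\A_{j-1}/Q_{j-1}$ is holomorphic in $\C\setminus\Delta_j$. It is $\mathcal O(z^{-L_j-1})$ by definition when $j=1$, and for $j\ge2$ as soon as $\deg Q_{j-1}\ge L_{j-1}$. So induction and Lemma \ref{known}(ii), applied to $\mathcal N(\sigma_j,\ldots,\sigma_m)$, give $\deg Q_j\ge L_j$. They also show that $\A_{j-1}/Q_{j-1}$ is the Cauchy transform of $\A_jd\sigma_j/Q_{j-1}$, and that this measure annihilates the polynomials of degree less than $L_j$. For any polynomial $P$,
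\begin{equation}\label{divided}
P(z)\frac{\A_{j-1}(z)}{Q_{j-1}(z)}=\int\frac{P(z)-P(x)}{z-x}\frac{\A_j(x)\,d\sigma_j(x)}{Q_{j-1}(x)}+\int\frac{P(x)}{z-x}\frac{\A_j(x)\,d\sigma_j(x)}{Q_{j-1}(x)} .
\end{equation}
The first integral is a polynomial of degree less than $\deg P-L_j$, and it vanishes if $\deg P\le L_j$.

Take $P=Q_j$. The measure $Q_j\A_jd\sigma_j/Q_{j-1}$ has constant sign, so Lemma \ref{factor} gives \eqref{forms} for $j\le m$. For $j=m+1$, \eqref{forms} just says that $a_m/Q_m$ is a polynomial of degree at most $D$.

By \eqref{forms}, $\gamma_jd\mu_j=\A_jd\sigma_j/(Q_{j-1}Q_j)$, which has constant sign and finite moments. Thus \eqref{orth} restates the orthogonality and \eqref{divided}, while \eqref{norm} is the inequality in Lemma \ref{factor}.
\end{proof}

Let $\omega_j$ be the polynomial with leading coefficient $\pm1$ which has simple zeros at the finite end points of $\Delta_j$, has no other zeros, and is non-negative on $\Delta_j$. It compensates for the singularity of $G_{j+1}$ at a point of contact: by \eqref{ubound} and \eqref{Nbound},
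\begin{equation}\label{omega}
\omega_j(x)|G_{j+1}(x)|\le C(1+|x|)^{D+3},\qquad x\in\Delta_j\setminus\Delta_{j+1}.
\end{equation}
We must also exclude that almost all the zeros of $Q_j$ collapse to such a point.

\begin{lemma}\label{away}
Assume that $\Delta_0\cap\Delta_1\cap\cdots\cap\Delta_m=\emptyset$. Let $\xi\in\R$ and $1\le j\le m$. For each $K\in\mathbb N$ there exists $\eta>0$ such that, for all large $|\n|$, $Q_j$ has at least $K$ zeros $y$ with $|y-\xi|>\eta$.
\end{lemma}

\begin{proof}
Fix $\xi$. We will prove that the assertion for the index $j$ follows from this property:
\begin{itemize}
\item[$(*)$] For each $K'$ there exists $\eta>0$ such that, for all large $|\n|$, $W_j=VY$ with real polynomials $V$ and $Y$, where $\deg V$ is bounded, $V$ has no zeros in $|z-\xi|\le\eta$, and $\deg Y\le2L_j-K'$.
\end{itemize}
Let us see why this suffices. There is an $l\in\{0,\ldots,m\}$ with $\xi\notin\Delta_l$. If $l\ge1$, the assertion is trivial for $j=l$. If $l=0$, then $(*)$ holds for $j=1$: take for $V$ a real factor of $w_\n$ of degree $K'+2D$ or $K'+2D+1$, or take $V=w_\n$ and $Y=Q_2$ if $\deg w_\n$ is smaller than that. Finally, by \eqref{degrees}, the assertion for one index implies $(*)$ for its neighbours.

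Suppose then that $(*)$ holds and that the assertion fails for some $K$. Along a subsequence, all but at most $K$ zeros of $Q_j$ lie in $|x-\xi|\le\epsilon$, where $\epsilon=\epsilon_\n\to0$. By \eqref{orth}, the interpolatory quadrature formula
\[
\int P\,d|\mu_j|=\sum_{y\in Z(Q_j)}\lambda_yP(y)
\]
is exact for $\deg P\le2L_j-1$. At most $D$ of the $\lambda_y$ are negative. Otherwise, removing from $Q_j$ the linear factors of $D+1$ such nodes would give a polynomial $P$ with $\deg P<L_j$ and $\int P^2d|\mu_j|<0$.

Choose $R\in\mathcal P_{K+D}$ vanishing at the nodes with $\lambda_y<0$ and at those with $|y-\xi|>\epsilon$. Use $(*)$ with $K'=2K+2D+5$, normalized so that $V\in\mathcal P_\kappa$ and $Y>0$ on $\Delta_j$. The quadrature formula applies to $((x-\xi)^2-\epsilon^2)\omega_jR^2Y$, and no term of the sum is positive. Therefore
\[
\int\big((x-\xi)^2-\epsilon^2\big)R^2\,\frac{\omega_j|G_{j+1}|}{|V|}\,d\sigma_j\le0 .
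\]
By \eqref{ubound} and \eqref{omega}, the integral over $|x-\xi|\le\epsilon$ is $\mathcal O(\epsilon^2)$. Pass to a subsequence along which $R\to R^*$ and $G_{j+1}\to G^*$. Since $|V|\le(1+|x|)^\kappa$, Fatou's lemma gives
\[
\int(x-\xi)^2(R^*)^2\omega_j|G^*|\,(1+|x|)^{-\kappa}d\sigma_j=0 .
\]
By \eqref{Nbound}, the integrand has finitely many zeros in $\Delta_j\setminus\Delta_{j+1}$. This is impossible, because $\supp\sigma_j$ is infinite.
\end{proof}

The basic estimate follows. For $j<m$ put $j'=j+1$, and for $j=m$ put $j'=m-1$.

\begin{lemma}\label{estimate}
Let $1\le j\le m$ and let $\xi$ be the end point of $\Delta_{j'}$ nearest to $\Delta_j$. Let $\ell\in\mathbb Z_+$ and $V(z)=\prod(z-y)/(\xi-y)$, where the product runs over any $2\ell+2D+4$ distinct zeros of $Q_{j'}$. Then
\begin{equation}\label{key}
|z|^{2\ell}|F_j(z)|\le C\,\frac{(1+|z|)^4}{\delta_j(z)^8}\,|V(z)|\int x^{2\ell}(1+|x|)^{2D+6}d\sigma_j(x),\qquad z\notin\Delta_j,
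\end{equation}
with $C$ independent of $\ell$ and $V$. If $\Delta_0\cap\cdots\cap\Delta_m=\emptyset$, then
\begin{equation}\label{normal}
|F_j(z)|\le C\left(\frac{1+|z|}{\delta_j(z)}\right)^{\kappa},\qquad z\notin\Delta_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be a real polynomial with $\deg P\le L_j$. Apply the Cauchy--Schwarz inequality to the second formula in \eqref{orth}, use \eqref{norm}, and multiply by $\gamma_j/\gamma_{j+1}$. We obtain
\begin{equation}\label{CS}
\frac{|P(z)|^2}{|W_j(z)|}\,|F_j(z)|\,|N_j(z)|^2\le\frac1{\delta_j(z)^2}\int\frac{P^2}{|W_j|}\,|G_{j+1}|\,(1+|x|)^{D+1}d\sigma_j .
\end{equation}

With a suitable sign, $Y=\pm W_j/V$ is a polynomial which is positive on $\Delta_j$, and $\deg Y\le2(L_j-\ell-2)$. By the Markov--Luk\'acs theorem \cite[Theorem 1.21.1]{Sz}, which carries over to a half line by a M\"obius substitution,
\[
Y=\omega^{(1)}B_1^2+\omega^{(2)}B_2^2 .
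\]
Here $B_1,B_2$ are real polynomials, $\omega^{(1)},\omega^{(2)}$ are polynomials which are non-negative on $\Delta_j$ and have product $\omega_j$, and neither term has degree greater than $\deg Y$.

Fix $z\notin\Delta_j$. One of the two terms, say the first, has modulus at least $|Y(z)|/2$ at $z$. Take $P=x^\ell\omega_jB_1$. Then $\deg P\le L_j$ and $P^2=x^{2\ell}\omega_j\omega^{(2)}\cdot\omega^{(1)}B_1^2$. Moreover $V\ge1$ on $\Delta_j$, because $\xi$ lies between $\Delta_j$ and the zeros of $V$. Hence
\[
\frac{|P(z)|^2}{|W_j(z)|}\ge\frac{|z|^{2\ell}\delta_j(z)^4}{2|V(z)|},\qquad
\frac{P(x)^2}{|W_j(x)|}\le Cx^{2\ell}(1+|x|)^2\omega_j(x),\quad x\in\Delta_j .
\]
Inserting these bounds, \eqref{Nbound} and \eqref{omega} into \eqref{CS} gives \eqref{key}.

For \eqref{normal}, take $\ell=0$. By Lemma \ref{away}, the zeros of $V$ can be chosen with $|y-\xi|>\eta$, and then $|V(z)|\le(1+|z-\xi|/\eta)^{2D+4}$.
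\end{proof}

\section{Proof of Theorems \ref{main} and \ref{krein}}\label{proofs}

Under the hypotheses of either theorem, $\Delta_0\cap\cdots\cap\Delta_m=\emptyset$, so \eqref{normal} holds. Every subsequence of $\Lambda$ therefore has a further subsequence along which, for all $j$,
\begin{equation}\label{sub}
u_j\to u_j^*,\qquad N_j\to N_j^*,\qquad F_j\to F_j^*\qquad\text{locally uniformly in }\C\setminus\Delta_j .
\end{equation}
It is enough to prove both theorems for such subsequences, and we assume \eqref{sub} from now on. The main task is to decide whether $F_m^*\equiv0$. We first show that vanishing passes from one index to the next.

\begin{lemma}\label{forward}
Let $j<m$. If $F_j^*\equiv0$ and $\supp\sigma_j$ is determining for $\Delta_{j+1}$, then $F_{j+1}^*\equiv0$.
\end{lemma}

\begin{proof}
Take $\xi\in\supp\sigma_j\setminus\Delta_{j+1}$ with $u_j^*(\xi)u_{j+1}^*(\xi)\ne0$, and suppose that $F_{j+1}^*(\xi)\ne0$. There is a disk $B$ centred at $\xi$ and disjoint from $\Delta_{j+1}$ on which, for large $|\n|$, $F_{j+1}$ has no zeros and $|u_j^2G_{j+1}|\ge1/C$. Then $Q_j$ has no zeros in $B$, so $F_j$ is holomorphic there. By \eqref{normal} and Lemma \ref{function}(i), $F_j\to0$ uniformly on a smaller concentric disk $B'$. As $\sigma_j(B')>0$,
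\[
\int_{B'}\frac{|G_{j+1}|}{|h_j|}\,d\sigma_j=\int_{B'}\frac{|u_j^2G_{j+1}|}{|F_j|}\,d\sigma_j\longrightarrow\infty,
\]
contrary to \eqref{norm}. Thus $F_{j+1}^*$ vanishes at all but finitely many points of $\supp\sigma_j\setminus\Delta_{j+1}$. It satisfies \eqref{normal}, so Lemma \ref{function}(ii) applies.
\end{proof}

When $\Delta_j$ is a half line, let $\varepsilon_j=1$ or $\varepsilon_j=-1$ according as it extends to $+\infty$ or to $-\infty$. Consecutive half lines have opposite signs.

\begin{lemma}\label{sparse}
Assume {\rm a)}, and suppose that none of $F_r^*,\ldots,F_m^*$ vanishes identically. Then, for $\max\{r-1,1\}\le j\le m$, the interval $\Delta_j$ is a half line and
\begin{equation}\label{sum}
\sum_{y\in Z(Q_j)}\frac1{1+|y|}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Fix a purely imaginary $z_0$, $\im z_0\ge2$, such that none of the functions $F_j^*,u_j^*$, $r\le j\le m$, vanishes at $z_0$ or $z_0\pm1$.

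Let $r\le j\le m$ and $0<\eta\le1$. The rational function $F_j$ has only real poles, so $\log|F_j(z_0)|$ does not exceed the Poisson integral of $\log|F_j|$ over the line $\im z=\eta$. The numbers $\log|F_j(z_0)|$ are bounded below, and \eqref{normal} controls $\log^+|F_j|$. Consequently,
\[
\int_\R\big|\log|F_j(x+i\eta)|\big|\,\frac{dx}{1+x^2}\le C\Big(1+\log\frac1\eta\Big).
\]
Integrating in $\eta$ and using symmetry, we find that $\log|F_j|$ is bounded in $L_1$, with respect to area, on each disk $|z-\xi|<1$ with $\xi\in\R$.

Fix $\xi\in\R$. By a), $\xi\notin\Delta_l$ for some $l$ with $r-1\le l\le m$. Let $\phi\ge0$ be smooth, equal to $1$ near $\xi$, and compactly supported in $\{|z-\xi|<1\}\setminus\Delta_l$. Put $X_j=\sum_{y\in Z(Q_j)}\phi(y)$. Since $\deg u_j\le D$,
\[
X_{j-1}-2X_j+X_{j+1}=\frac1{2\pi}\iint\log|F_j|\,\nabla^2\phi+\mathcal O(1)=\mathcal O(1),\qquad r\le j\le m .
\]
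As $X_{m+1}=0$, this gives $X_j=(m+1-j)X_m+\mathcal O(1)$ for $r-1\le j\le m$. But $X_l=0$, so all these $X_j$ are bounded. By compactness, for $j\ge\max\{r-1,1\}$ the number of zeros of $Q_j$ in any bounded interval stays bounded. Since $\deg Q_j\to\infty$, the interval $\Delta_j$ is a half line.

Now let $\max\{r,2\}\le j\le m$. By the choice of $z_0$, the quantity
\[
\log\left|\frac{h_j(z_0+\varepsilon_j)}{h_j(z_0)}\right|=\sum_{y\in Z(W_j)}\chi(y)-2\sum_{y\in Z(Q_j)}\chi(y),\qquad\chi(y)=\log\left|1+\frac{\varepsilon_j}{z_0-y}\right|,
\]
is bounded. The function $\chi$ is bounded on $\R$, and $\chi(y)=-\varepsilon_j/y+\mathcal O(y^{-2})$. Large zeros of $Q_j$ have sign $\varepsilon_j$ and large zeros of $W_j$ have sign $-\varepsilon_j$. So every zero outside a fixed bounded interval contributes at least $1/(2|y|)$ to the right hand side, and the remaining zeros contribute $\mathcal O(1)$ in total. This proves \eqref{sum} for $Q_{j-1}$ and $Q_j$.
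\end{proof}

The exponent in c) comes from the following identity. Put
\[
\beta=\frac1{m-r+2},\qquad\alpha_j=\sin\big(\pi\beta(j-r+1)\big).
\]
Then $\alpha_{r-1}=\alpha_{m+1}=0$ and, for $r\le j\le m$,
\begin{equation}\label{eigen}
\alpha_j>0,\qquad\alpha_{j-1}+\alpha_{j+1}=2\alpha_j\cos\pi\beta .
\end{equation}
We also need the classical integral, valid for $\zeta\neq0$ with $\theta=|\arg\zeta|\in[0,\pi]$,
\begin{equation}\label{mellin}
g(\zeta):=\int_0^\infty\log\Big|1+\frac t\zeta\Big|\,\frac{dt}{t^{1+\beta}}=\frac{\pi\cos\beta\theta}{\beta\sin\pi\beta}\,|\zeta|^{-\beta}.
\end{equation}
Since $\beta\le1/2$, we have $g\ge0$.

\begin{lemma}\label{identity}
Let $\Delta_r,\ldots,\Delta_m$ be half lines, and let $z_0$ be a point at which $Q_{r-1},\ldots,Q_m$ do not vanish. Set
\[
I_j(f)=\int_0^\infty\log\left|\frac{f(z_0+\varepsilon_jt)}{f(z_0)}\right|\frac{dt}{t^{1+\beta}},\qquad\theta_j(y)=\big|\arg\big(\varepsilon_j(y-z_0)\big)\big| .
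\]
Then
\[
\sum_{j=r}^m\alpha_jI_j(h_j)=\alpha_r\sum_{y\in Z(Q_{r-1})}g\big(\varepsilon_r(z_0-y)\big)-\frac{2\pi}\beta\sum_{j=r}^m\alpha_j\sum_{y\in Z(Q_j)}\frac{\sin\beta\theta_j(y)}{|y-z_0|^\beta}.
\]
\end{lemma}

\begin{proof}
A linear factor $z-y$ of $f$ contributes $g(\varepsilon_j(z_0-y))$ to $I_j(f)$. The polynomial $Q_{r-1}$ occurs only in $h_r$, and it produces the first sum. Let $y\in Z(Q_j)$, $r\le j\le m$, and write $\zeta=\varepsilon_j(y-z_0)$ and $\theta=\theta_j(y)$. The factor $z-y$ occurs in the numerators of $h_{j\pm1}$ and twice in the denominator of $h_j$. By \eqref{eigen} and \eqref{mellin}, its total contribution is
\[
(\alpha_{j-1}+\alpha_{j+1})g(\zeta)-2\alpha_jg(-\zeta)
=\frac{2\pi\alpha_j\big(\cos\pi\beta\cos\beta\theta-\cos\beta(\pi-\theta)\big)}{\beta\,|\zeta|^{\beta}\sin\pi\beta}
=-\frac{2\pi\alpha_j\sin\beta\theta}{\beta\,|\zeta|^\beta}.\qedhere
\]
\end{proof}

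\begin{lemma}\label{vanish}
If {\rm a)} and {\rm c)} hold, at least one of $F_r^*,\ldots,F_m^*$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose not. Then Lemma \ref{sparse} applies, and we use Lemma \ref{identity} with the point $z_0$ chosen in its proof. For $y\in\Delta_j$ we have $\theta_j(y)\le C/(1+|y|)$ and $|y-z_0|\ge2$. Since $g\ge0$, also $I_j(F_j)\ge I_j(h_j)$. Hence \eqref{sum} gives
\[
\sum_{j=r}^m\alpha_jI_j(F_j)\ge-C .
\]
By \eqref{normal} and Cauchy's estimates, the integrand of $I_j(F_j)$ is at most $Ct^{-\beta}$ for $t\le1$ and at most $Ct^{-1-\beta}\log(2+t)$ for $t\ge1$. Fatou's lemma gives $\limsup I_j(F_j)\le I_j(F_j^*)<\infty$. Therefore
\begin{equation}\label{finite}
I_j(F_j^*)>-\infty,\qquad j=r,\ldots,m .
\end{equation}

Let $\sigma_k$, $r\le k\le m$, satisfy $(C_{m-r+2})$, and write $c_\nu=c_\nu(\sigma_k)$. Fix $\nu\ge2D+6$ and choose $\ell$ with $\nu-2\ell-2D-6\in\{0,1\}$. The support of $\sigma_k$ is unbounded, so $\inf_\nu c_\nu>0$ and
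\[
\int x^{2\ell}(1+|x|)^{2D+6}d\sigma_k\le2^{2D+6}(c_0+c_\nu)\le Cc_\nu .
\]
Apply \eqref{key} with $j=k$, forming $V$ from the $2\ell+2D+4$ zeros of $Q_{k'}$ of largest modulus. Since $k'\ge\max\{r-1,1\}$ and $\deg Q_{k'}\to\infty$, \eqref{sum} shows that these zeros tend to infinity. Thus $V\to1$. For $z=z_0+\varepsilon_kt$ with $t\ge1$, we have $\delta_k(z)=1$ and $t\le|z|\le Ct$. In the limit we get
\[
|F_k^*(z_0+\varepsilon_kt)|\le C\,t^{2D+11}\,\frac{c_\nu}{t^\nu},\qquad t\ge1,
\]
with $C$ independent of $\nu$. After enlarging $C$, the case $\nu=2D+6$ implies the same bound for smaller $\nu$. Taking the infimum over $\nu$ gives $|F_k^*(z_0+\varepsilon_kt)|\le Ct^{2D+11}/T_{\sigma_k}(t)$. By Lemma \ref{ostrowski}, $I_k(F_k^*)=-\infty$, which contradicts \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{vanish}, condition b) and Lemma \ref{forward}, we have $F_m^*\equiv0$. Let $U=u_{m+1}\prod_{i=1}^mu_i^2$. These polynomials converge to a polynomial $U^*\not\equiv0$. From \eqref{forms},
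\[
U\,\frac{\A_j}{a_m}=G_{j+1}\prod_{i=1}^ju_i^2\prod_{i=j+1}^mF_i,\qquad j=0,\ldots,m-1 .
\]
These functions tend to zero in $\C\setminus\R$. By \eqref{Nbound} and \eqref{normal}, they are bounded by $C|\im z|^{-\kappa}$ on bounded sets. Solving the triangular system \eqref{triang}, we see that the functions $Ue_j$ have the same two properties. They are holomorphic in $\C\setminus\Delta_m$, because $u_{m+1}/a_m=1/(\gamma_{m+1}Q_m)$. By Lemma \ref{function}(i), $Ue_j\to0$ locally uniformly in $\C\setminus\Delta_m$. So \eqref{lim1} holds away from the zeros of $U^*$.

We remove this exceptional set as in \cite{LM}. By Lemma \ref{known}(iv), passing to a subsequence, we may assume that $a_l$ has no zeros outside $\Delta_m$ for a fixed $l$. Let $B\subset\C\setminus\Delta_m$ be a closed disk with $U^*\neq0$ on $\partial B$. If $l<m$, then $a_l/a_m$ converges uniformly on $\partial B$ to $\pm\widehat s_{m,l+1}$, which is holomorphic and has no zeros in $B$. By the argument principle, $a_m$ has no zeros in $B$ for large $|\n|$. If $l=m$, this is immediate.

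Thus the $e_j$ are holomorphic in $B$, and they tend to zero there by the maximum principle. This proves \eqref{lim1}. The statement on the zeros of $a_0,\ldots,a_{m-1}$ follows from Hurwitz's theorem, and \eqref{lim2} follows from \eqref{triang}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{krein}]
Apply Lemma \ref{identity} with $r=1$ and $z_0=0$. Now $Q_0=1$ and all the angles $\theta_j(y)$ vanish, so $\sum_{j=1}^m\alpha_jI_j(h_j)=0$. For $0\le t\le b_j$ we have $|h_j(\varepsilon_jt)|\ge|h_j(0)|$, since the point $\varepsilon_jt$ moves towards the zeros of $Q_j$ and away from those of $W_j$. Let $\rho_j$ be the probability measure on $\Delta_j$ with density $\rho_j'(x)=\beta b_j^\beta|x|^{-1-\beta}$. Dropping the integrals over $[0,b_j]$, we obtain
\begin{equation}\label{lower}
\sum_{j=1}^m\alpha_jb_j^{-\beta}\log|h_j(0)|\ge\sum_{j=1}^m\alpha_jb_j^{-\beta}\int\log|h_j|\,d\rho_j .
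\end{equation}
Jensen's inequality and \eqref{norm} give
\[
\int\log|h_j|\,d\rho_j\ge\int\log|u_{j+1}N_{j+1}|\,d\rho_j+\int\log\frac{\sigma_j'}{(1+|x|)^{D+1}\rho_j'}\,d\rho_j .
\]
The last integral does not depend on $\n$, and it is finite by \eqref{kreincond}. The one before it is bounded below by \eqref{ubound} and \eqref{Nbound}, because $\rho_j'$ is bounded and $\log(2+|x|)\in L_1(\rho_j)$. So the left hand side of \eqref{lower} is bounded below.

The functions $h_j=F_j/u_j^2$ are holomorphic in $\C\setminus\Delta_j$. By \eqref{sub} and the maximum principle, they converge locally uniformly there to holomorphic functions $h_j^*$. The lower bound just proved forces $h_j^*(0)\ne0$ for every $j$. Hence, outside a finite set,
\[
\frac{a_{m-1}}{a_m}+\widehat\sigma_m=\frac{\A_{m-1}}{\A_m}=\frac{h_mu_mN_m}{u_{m+1}}\longrightarrow\frac{h_m^*u_m^*N_m^*}{u_{m+1}^*}.
\]
The limit is meromorphic and not identically zero in the connected set $\C\setminus\Delta_m$, so it vanishes on no open subset.
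\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
The functions $v_j$ are bounded below. If the integral converges, \eqref{kreincond} holds, and \eqref{lim1} fails by Theorem \ref{krein}.

Otherwise $\int^\infty v_k(t)t^{-1-1/(m+1)}dt=\infty$ for some $k$. For large $t$, convexity provides a number $\lambda\ge2$ such that $v_k(x)\ge v_k(t)+\lambda\log(x/t)$ for all $x\ge b_k$. With $\nu=\lfloor\lambda\rfloor-2$,
\[
c_\nu(\sigma_k)\le e^{-v_k(t)}t^\lambda\int_{b_k}^\infty x^{\nu-\lambda}dx\le Ce^{-v_k(t)}t^{\nu+3}.
\]
Thus $T_{\sigma_k}(t)\ge e^{v_k(t)}/(Ct^3)$. By Lemma \ref{ostrowski}, $\sigma_k$ satisfies $(C_{m+1})$, and Corollary \ref{classical} applies.
\end{proof}

\begin{remark}\label{example}
Neither a) nor b) can be omitted from Theorem \ref{main}. Take $m=2$, $w_\n\equiv1$, $\Delta_1=[-1,0]$ and $\Delta_2=[0,1]$. Let $\sigma_1$ have mass $8^{-\nu}$ at $-4^{-\nu}$, $\nu\ge0$, and let $d\sigma_2=dx/(\pi\sqrt{x(1-x)})$, so that $\widehat\sigma_2(z)=1/\sqrt{z(z-1)}$. For the conformal map $\varphi$ associated with $\Delta_2$ we have $1-|\varphi(-4^{-\nu})|=\mathcal O(2^{-\nu})$. Hence there is a Blaschke product $B$ in $\overline\C\setminus\Delta_2$, real on the real axis, which vanishes at all the atoms of $\sigma_1$. By Cauchy's formula, $(1+B/2)\widehat\sigma_2$ is the Cauchy transform of the positive measure
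\[
d\widetilde\sigma_2(x)=\big(1+\tfrac12\operatorname{Re}B(x+i0)\big)\,d\sigma_2(x).
\]
Both Cauchy transforms belong to $L_1(\sigma_1)$, and they agree $\sigma_1$-almost everywhere. So $\mathcal N(\sigma_1,\sigma_2)=\mathcal N(\sigma_1,\widetilde\sigma_2)$, and the two systems have the same approximants. Since $\sigma_2\ne\widetilde\sigma_2$, \eqref{lim1} fails for at least one of them.

Both systems satisfy a) and c) with $r=1$, and b) and c) with $r=2$. All the measures have compact support. Therefore, when $\Delta_{m-1}$ and $\Delta_m$ touch, Carleman's condition on $\sigma_m$ does not by itself imply \eqref{lim1}.
\end{remark}

\begin{remark}
Theorem \ref{krein} shows that positive distance between two unbounded intervals $\Delta_{m-1}$ and $\Delta_m$ does not imply \eqref{lim1} either. This is the reason for our reading of ``bounded away'' in the Introduction. We have proved that the exponent in c) is sharp for $r=1$, and make no such claim for $r>1$. Condition \eqref{spread} is used throughout to keep $D$ fixed, so sequences with unbounded differences $n_j-n_k$ are not covered.
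\end{remark}

\begin{thebibliography}{99}

\bibitem{AKV} A.I. Aptekarev, V. Kaliaguine, J. Van Iseghem, The genetic sums' representation for the moments of a system of Stieltjes functions and its application, Constr. Approx. 16 (2000), 487--524.

\bibitem{BL} J. Bustamante, G. L\'opez Lagomasino, Hermite-Pad\'e approximations for Nikishin systems of analytic functions, Mat. Sb. 183 (1992), no. 11, 117--138.

\bibitem{Car} T. Carleman, Les fonctions quasi analytiques, Gauthier-Villars, Paris, 1926.

\bibitem{Cas} M. Castro Smirnova, Convergence conditions for vector Stieltjes continued fractions, J. Approx. Theory 115 (2002), 100--119.

\bibitem{DLLS} A. Dijksma, H. Langer, A. Luger, Yu. Shondin, A factorization result for generalized Nevanlinna functions of the class $N_\kappa$, Integral Equations Operator Theory 36 (2000), 121--125.

\bibitem{FL} U. Fidalgo Prieto, G. L\'opez Lagomasino, Nikishin systems are perfect. The case of unbounded and touching supports, J. Approx. Theory 163 (2011), 779--811; arXiv:1009.1922.

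\bibitem{GRS} A.A. Gonchar, E.A. Rakhmanov, V.N. Sorokin, Hermite-Pad\'e approximants for systems of Markov-type functions, Sb. Math. 188 (1997), 671--696.

\bibitem{GLM} L.G. Gonz\'alez Ricardo, G. L\'opez Lagomasino, S. Medina Peralta, On the convergence of multi-level Hermite-Pad\'e approximants, arXiv:2106.11370.

\bibitem{Koo} P. Koosis, The Logarithmic Integral I, Cambridge University Press, 1988.

\bibitem{Koz} R. Kozhan, Perfectness of partial Christoffel transforms of Nikishin systems, arXiv:2611.01395.

\bibitem{KV} R. Kozhan, M. Vaktn\"as, Zeros of multiple orthogonal polynomials: location and interlacing, arXiv:2503.15122.

\bibitem{LM} G. L\'opez Lagomasino, S. Medina Peralta, On the convergence of type I Hermite-Pad\'e approximants, Adv. Math. 273 (2015), 124--148. Statements and numbering are quoted from arXiv:1307.0213.

\bibitem{LM2} G. L\'opez Lagomasino, S. Medina Peralta, On the convergence of type I Hermite-Pad\'e approximants for a class of meromorphic functions, arXiv:1406.3737.

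\bibitem{LMS} G. L\'opez Lagomasino, S. Medina Peralta, J. Szmigielski, Mixed type Hermite-Pad\'e approximation inspired by the Degasperis-Procesi equation, Adv. Math. 349 (2019), 813--838; arXiv:1805.02195.

\bibitem{Mar} A.A. Markov, Deux d\'emonstrations de la convergence de certaines fractions continues, Acta Math. 19 (1895), 93--104.

\bibitem{Nik} E.M. Nikishin, On simultaneous Pad\'e approximants, Mat. Sb. 113 (1980), 499--519.

\bibitem{Sti} T.J. Stieltjes, Recherches sur les fractions continues, Ann. Fac. Sci. Toulouse 8 (1894), J1--J122; 9 (1895), A5--A47.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\end{thebibliography}

\end{document}
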